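\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Braidings and one-sided antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a one-sided antipode on a bialgebra is two-sided whenever
the bialgebra is quasitriangular or coquasitriangular. This extends to
the braided setting the theorem of Green, Nichols, and Taft for
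cocommutative and for commutative bialgebras, and it holds over any
field, with no finiteness hypothesis. In the coquasitriangular case we
prove more: any multiplicative matrix with a one-sided inverse is
invertible. It follows that a fibre functor on a braided category
reflects duals.
\end{abstract}

\maketitle

\section{Introduction}

A left Hopf algebra is a bialgebra $B$ over a field $k$ for which there
is a linear map $S\colon B\to B$ satisfying
\[ S(x_1)x_2=\epsilon(x)1 \]
for all $x\in B$. Such a map is called a left antipode. If the equation
$x_1S(x_2)=\epsilon(x)1$ holds as well, then $S$ is an antipode and $B$
is a Hopf algebra.

For a monoid, the existence of left inverses for all elements already
makes it a group. For bialgebras the corresponding statement is false:
Green, Nichols, and Taft \cite{GNT} constructed left Hopf algebras
which are not Hopf. They also showed that there is no example which is
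commutative, cocommutative, pointed, or finite-dimensional. One-sided
antipodes have since reappeared in the study of Frobenius functors
\cite{Saracco} and of Hopf envelopes \cite{AMS}.

The original examples were free constructions. Later Rodr\'iguez-Romo
and Taft \cite{RRT} found a ``left quantum group'', closely modelled on
$SL_q(2)$, and Lauve and Taft \cite{LT} did the same for $SL_q(n)$. In
each case only some of the usual relations between the generators are
imposed. One would like to know whether this sacrifice is necessary. In
the theory of quantum groups, commutativity is replaced by a
coquasitriangular structure and cocommutativity by a quasitriangular
one. Can a left Hopf algebra carry such a structure without being Hopf?
As far as we know this question has remained open. The classical
arguments use determinants in the commutative case and grouplike
elements in the cocommutative case, and neither is available in
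general.

We prove that the answer is no: \emph{a left Hopf algebra which is
coquasitriangular or quasitriangular is a Hopf algebra}. The two cases
are Theorems~\ref{thm:coquasi} and~\ref{thm:quasi}. Quasitriangular is
meant in the algebraic sense, with $R\in B\ox B$; we make no claim about
$R$-matrices which lie only in a completion of $B\ox B$.

The two statements look dual, but their proofs are unrelated. In the
coquasitriangular case we consider one comodule $V$ at a time, and show
that a one-sided inverse for its matrix which is not two-sided would
give $V^{\ox m}$ at least $m!$ linearly independent endomorphisms. The
idea of proving rigidity by contradicting factorial growth comes from
Etingof and Penneys \cite{EP}. Their theorem concerns non-negligible
objects; here a fibre functor takes the place of that hypothesis. In
the quasitriangular case no argument about a single comodule can work.
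Instead we imitate the proof for monoids, in which one takes a left
inverse of a left inverse, except that now the process has to be
repeated until certain dimensions stabilize.

The paper is arranged as follows. Section~\ref{sect:matrices} translates
the problem into one about matrices. Section~\ref{sect:coquasi} deals
with coquasitriangular bialgebras; its central result is
Theorem~\ref{thm:matrix}, from which we also deduce a criterion for
duality in braided categories. Section~\ref{sect:quasi}, which depends
only on Section~\ref{sect:matrices}, deals with quasitriangular
bialgebras.

\section{Multiplicative matrices}
\label{sect:matrices}

Let $B$ be a bialgebra over a field $k$. We use Sweedler notation, with
summation signs suppressed. By a \emph{comodule} we mean a
finite-dimensional left $B$-comodule, and we write its coaction as
$v\mapsto v_{-1}\ox v_0$.

If $V$ is a comodule with basis $(v^i)$, the coaction has the form
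$v^i\mapsto\sum_j T_{ij}\ox v^j$. We call $T$ the \emph{matrix} of $V$.
It is \emph{multiplicative}, in the sense that
\[ \Delta(T_{ij})=\sum_l T_{il}\ox T_{lj},\qquad
   \epsilon(T_{ij})=\delta_{ij}, \]
and every multiplicative matrix arises in this way. The entries of $T$
span a subcoalgebra $C_V$, and $B$ is the union of the $C_V$. If $W$
has matrix $M$, then $V\ox W$ has matrix $(T\ox 1)(1\ox M)$, with
entries $T_{ij}M_{ab}$. We write $T^t$ for the transpose of $T$.

\begin{definition}
The \emph{fusion map} of a comodule $V$ is
\[ \gamma_V\colon B\ox V\to B\ox V,\qquad
   b\ox v\mapsto bv_{-1}\ox v_0, \]
and its kernel is denoted by $P_V$. We say that $V$ is \emph{regular}
if its matrix is invertible.
\end{definition}

In coordinates, $\gamma_V$ is right multiplication by $T$ on row
vectors. Thus it is surjective just when $T$ has a left inverse, and
bijective just when $V$ is regular. It is left $B$-linear, and natural
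with respect to comodule maps. The fusion map of $V\ox W$ is obtained by
applying first $\gamma_V$ and then $\gamma_W$. Finally,
\[ (\Delta\ox1)\gamma_V(b\ox v)=b_1v_{-1}\ox\gamma_V(b_2\ox v_0), \]
and so
\begin{equation}\label{eq:subcomodule}
 \textstyle\sum b\ox v\in P_V
 \quad\text{implies}\quad
 \sum b_1v_{-1}\ox(b_2\ox v_0)\in B\ox P_V .
\end{equation}

\begin{lemma}\label{lem:basic}
Suppose that $B$ has a left antipode $S$.
\begin{enumerate}
\item The matrix $T$ of any comodule $V$ has left inverse $S(T)$. The
comodule is regular if and only if $x_1S(x_2)=\epsilon(x)1$ for all
$x\in C_V$.
\item A subcomodule of a regular comodule is regular.
\item If $V$ and $W$ are regular, then $S(xy)=S(y)S(x)$ for $x\in C_V$
and $y\in C_W$.
\item If every simple comodule is regular, then $S$ is an antipode.
\end{enumerate}
\end{lemma}

\begin{proof}
The left antipode equation says that $S(T)T=1$. So $T$ is invertible if
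and only if $TS(T)=1$. This gives (1), and (2) follows. In (3), the
matrix $(T\ox1)(1\ox M)$ of $V\ox W$ has inverse
$(1\ox S(M))(S(T)\ox1)$, which must agree with the left inverse obtained
by applying $S$ to its entries. For (4), choose a basis adapted to a
composition series of a given comodule. Its matrix is then block
triangular with invertible diagonal blocks, and hence invertible. Now
apply (1).
\end{proof}

\begin{remark}\label{rmk:opcop}
Let $B^{\op,\cop}$ be $B$ with both multiplication and comultiplication
reversed. A right antipode for $B$ is a left antipode for
$B^{\op,\cop}$. A multiplicative matrix over $B$ with a right inverse
gives, on transposing, a multiplicative matrix over $B^{\op,\cop}$ with
a left inverse. A coquasitriangular or quasitriangular structure on $B$
is also one on $B^{\op,\cop}$. So each of our theorems need only be
proved on the left.
\end{remark}

\subsection*{Pairings and duals}

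Let $W$ and $V$ be comodules with matrices $M$ and $T$. A linear map
$W\ox V\to k$ is given by a scalar matrix $e$, and it is a comodule map
if and only if
\begin{equation}\label{eq:pairing}
  MeT^t=e .
\end{equation}
We then call it a \emph{pairing}. Similarly a linear map $k\to W\ox V$,
with matrix $n$, is a comodule map if and only if
\begin{equation}\label{eq:copairing}
  M^tnT=n .
\end{equation}

Suppose that $W$ is regular. Inverting the equation
$\Delta(M_{ij})=\sum_l M_{il}\ox M_{lj}$ shows that $(M^{-1})^t$ is
multiplicative; let $W^\vee$ be the corresponding comodule. Equation
\eqref{eq:pairing} is now equivalent to $Te^t=e^t(M^{-1})^t$, so that
pairings $W\ox V\to k$ are in bijection with comodule maps
$V\to W^\vee$.

\section{Coquasitriangular bialgebras}
\label{sect:coquasi}

\begin{definition}
A \emph{coquasitriangular structure} on $B$ is a linear map
$r\colon B\ox B\to k$, with a convolution inverse $\bar r$, such that
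\begin{align}
 r(a_1,b_1)\,a_2b_2&=b_1a_1\,r(a_2,b_2), \label{eq:C1}\\
 r(ab,c)&=r(a,c_1)\,r(b,c_2), \label{eq:C2}\\
 r(a,bc)&=r(a_1,c)\,r(a_2,b). \label{eq:C3}
\end{align}
\end{definition}

Fix such a structure. By \eqref{eq:C1}, for any comodules $Y$ and $X$
the map
\[ c_{Y,X}\colon Y\ox X\to X\ox Y,\qquad
   y\ox x\mapsto \bar r(y_{-1},x_{-1})\,x_0\ox y_0 \]
is a comodule map.

The subspace $P_Y\ox X$ of $B\ox Y\ox X$ is annihilated by the fusion
map of the first comodule. The following lemma says that this is very
far from being so once $Y$ has been braided past $X$. Write $\Phi$ for
the composite
\[ P_Y\ox X\subseteq B\ox Y\ox X
   \xrightarrow{\;1\ox c_{Y,X}\;} B\ox X\ox Y
   \xrightarrow{\;\gamma_X\ox1\;} B\ox X\ox Y . \]

\begin{lemma}\label{lem:transverse}
Suppose that the matrix of $X$ has a left inverse and that $P_Y\neq0$.
If $f\colon X\to X$ is a linear map with $(1\ox f\ox1)\Phi=0$, then
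$f=0$.
\end{lemma}

\begin{proof}
Choose a non-zero element $\sum b\ox y$ of $P_Y$. For $x\in X$, the
element
\[ z(x)=\textstyle\sum r(b_1y_{-1},x_{-1})\;b_2\ox y_0\ox x_0 \]
lies in $P_Y\ox X$ by \eqref{eq:subcomodule}. Expanding it by
\eqref{eq:C2} and cancelling $r$ against $\bar r$, we find that
\[ (1\ox c_{Y,X})z(x)=\textstyle\sum r(b_1,x_{-1})\;b_2\ox x_0\ox y . \]
Therefore, by \eqref{eq:C1},
\begin{align*}
 \Phi z(x)&=\textstyle\sum r(b_1,x_{-2})\;b_2x_{-1}\ox x_0\ox y\\
          &=\textstyle\sum x_{-2}b_1\;r(b_2,x_{-1})\ox x_0\ox y .
\end{align*}

For $a\in B$, define linear endomorphisms of $X$ by
$L(a)x=r(a,x_{-1})x_0$ and $\bar L(a)x=\bar r(a,x_{-1})x_0$, and put
\[ w(x)=\textstyle\sum b_1\ox L(b_2)x\ox y . \]
If $T$ is the matrix of $X$ in a basis $(x^i)$, we have just shown that
\[ \Phi z(x^i)=\textstyle\sum_j T_{ij}\,w(x^j). \]
The image of $\Phi$ is a left $B$-submodule of $B\ox X\ox Y$, and $T$
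has a left inverse. So every $w(x^j)$ lies in this image. The hypothesis
on $f$ now gives
\[ \textstyle\sum b_1\ox fL(b_2)\ox y=0
   \qquad\text{in } B\ox\End_k(X)\ox Y . \]
Apply $\Delta$ to the first factor, apply $\bar L$ to the second of the
two resulting factors, and compose, to obtain
\[ \textstyle\sum b_1\ox fL(b_3)\bar L(b_2)\ox y=0 . \]
But $L(a_2)\bar L(a_1)=\epsilon(a)1_X$ for all $a$, since $\bar r$ is
inverse to $r$. Thus $\sum b\ox f\ox y=0$, and so $f=0$.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $V$ be a comodule whose matrix has a left inverse but is not
invertible, and let $E_m$ be the algebra of comodule endomorphisms of
$V^{\ox m}$. Then $\dim E_m\ge m\dim E_{m-1}$ for every $m\ge1$.
\end{proposition}

\begin{proof}
For $1\le i\le m$, let
\[ s_i=1^{\ox(i-1)}\ox c_{V,V^{\ox(m-i)}}\in E_m \]
be the map which moves the $i$th factor to the last position. It is
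enough to show that a relation
\begin{equation}\label{eq:relation}
  \sum_{i=1}^m (f_i\ox1)s_i=0,\qquad f_i\in E_{m-1},
\end{equation}
can hold only if every $f_i$ is zero. Suppose otherwise, and let $j$ be
the least index with $f_j\ne0$.

We regard the elements of $E_m$ as operators on $B\ox V^{\ox m}$. Let
$\gamma^{(i)}$ be the operator on this space given by $\gamma_V$ acting
on $B$ and the $i$th copy of $V$, and put
\[ G_i=\gamma^{(i)}\cdots\gamma^{(2)}\gamma^{(1)}
      =\gamma_{V^{\ox i}}\ox1 . \]
All of these operators are surjective. By naturality of the fusion map,
$G_{m-1}$ commutes with each $f_i\ox1$. The map $s_i$ does not involve
the first $i-1$ copies of $V$, so it commutes with $G_{i-1}$. Composing
\eqref{eq:relation} with $G_{m-1}$ therefore gives
\[ \sum_{i=j}^m (f_i\ox1)\,\gamma^{(m-1)}\cdots\gamma^{(i)}\,
   s_i\,G_{i-1}=0 . \]

Restrict this equation to the kernel of $G_j$. The terms with $i>j$
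vanish there, because $G_{i-1}$ factors through $G_j$. As $G_{j-1}$ is
surjective, it maps the kernel of $G_j$ onto the kernel of
$\gamma^{(j)}$. We conclude that
\[ (f_j\ox1)\,\gamma^{(m-1)}\cdots\gamma^{(j)}\,s_j=0
   \qquad\text{on }\ker\gamma^{(j)} . \]

Put $X=V^{\ox(m-j)}$ and $Y=V$. The matrix of $X$ has a left inverse,
and $P_Y\neq0$. After moving the first $j-1$ copies of $V$ to the front,
$\ker\gamma^{(j)}$ becomes $V^{\ox(j-1)}\ox P_Y\ox X$, and the
restriction to it of $\gamma^{(m-1)}\cdots\gamma^{(j)}s_j$ becomes
$1\ox\Phi$. A basis of $V^{\ox(j-1)}$ allows us to write $f_j$ as a
matrix with entries in $\End_k(X)$. Each entry $f$ satisfies
$(1\ox f\ox1)\Phi=0$, and so is zero by Lemma~\ref{lem:transverse}. Thus
$f_j=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:matrix}
In a coquasitriangular bialgebra, a multiplicative matrix with a left
inverse or a right inverse is invertible.
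\end{theorem}

\begin{proof}
By Remark~\ref{rmk:opcop} we may suppose that the matrix has a left
inverse. Let it have size $n$, and let $V$ be the corresponding
comodule. If it were not invertible, Proposition~\ref{prop:growth} would
give
\[ m!\le\dim E_m\le\dim\End_k(V^{\ox m})=n^{2m} \]
for all $m$. This is false for large $m$.
\end{proof}

Together with Lemma~\ref{lem:basic}, this gives the first of our two
main results.

\begin{theorem}\label{thm:coquasi}
A left or right antipode on a coquasitriangular bialgebra is an
antipode.
\end{theorem}

\begin{remark}
Axiom \eqref{eq:C3} was never used. Moreover, in the presence of a left
antipode the invertibility of $r$ may be replaced by the condition
$r(1,-)=\epsilon$. Indeed \eqref{eq:C2} then shows that $r(S-,-)$ is a
left convolution inverse of $r$. The convolution algebra $(B\ox B)^*$ is
a limit of finite-dimensional algebras, so a left inverse in it is an
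inverse.
\end{remark}

\subsection*{Duals in braided categories}

A pairing of finite-dimensional vector spaces is the counit of a duality
just when it is non-degenerate, and similarly for the unit. For
comodules over a general bialgebra this is no longer so: by
\eqref{eq:pairing} and \eqref{eq:copairing}, non-degeneracy provides
only a one-sided inverse for one of the two matrices.
Theorem~\ref{thm:matrix} removes the difficulty.

\begin{corollary}\label{cor:duals}
Let $\mathcal C$ be an essentially small $k$-linear abelian braided
monoidal category, and $F$ an exact faithful $k$-linear strong monoidal
functor from $\mathcal C$ to finite-dimensional vector spaces. A
morphism $e\colon W\ox V\to I$ is the counit of a duality in
$\mathcal C$ if and only if $Fe$ is non-degenerate. Likewise a morphism
$n\colon I\to W\ox V$ is the unit of a duality if and only if $Fn$ is
non-degenerate.
\end{corollary}

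\begin{proof}
Strong monoidal functors preserve dualities, so the conditions are
necessary. For the converse, Tannaka reconstruction \cite{JS} allows us
to suppose that $\mathcal C$ is the category of comodules over a
coquasitriangular bialgebra, and that $F$ is the forgetful functor.

If $e$ is non-degenerate then \eqref{eq:pairing} gives
$M(eT^te^{-1})=1$. By Theorem~\ref{thm:matrix} the product in the other
order is also $1$, and so $T^te^{-1}M=e^{-1}$. This says that the linear
map $k\to V\ox W$ with matrix $e^{-1}$ is a comodule map, and it is the
required unit.

If $n$ is non-degenerate then \eqref{eq:copairing} gives
$(n^{-1}M^tn)T=1$. In the same way $Tn^{-1}M^t=n^{-1}$, so that $n^{-1}$
defines the required counit.
\end{proof}

The functor $F$ is not assumed to be braided. Nor is any condition
imposed on quantum dimensions: the objects $V$ and $W$ may be
negligible, a case to which the rigidity theorem of \cite{EP} for
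non-negligible objects does not apply.

\section{Quasitriangular bialgebras}
\label{sect:quasi}

\begin{definition}
A \emph{quasitriangular structure} on $B$ is an invertible element
$R=R^1\ox R^2$ of $B\ox B$ such that
\begin{equation}\label{eq:Q1}
 R\,\Delta(b)=\Delta^{\op}(b)\,R
\end{equation}
for all $b\in B$, and such that $(\Delta\ox1)R=R_{13}R_{23}$ and
$(1\ox\Delta)R=R_{13}R_{12}$.
\end{definition}

The analogue of Theorem~\ref{thm:matrix} is false.

\begin{example}
Let $B$ be the algebra of the monoid generated by $a$ and $b$ subject to
$ab=1$. It is cocommutative, so $R=1\ox1$ is a quasitriangular
structure. The $1\times1$ multiplicative matrix $(b)$ has a left inverse
but is not invertible.
\end{example}

For the rest of the section we suppose that $B$ has a quasitriangular
structure $R$ and a left antipode $S$. Neither these hypotheses nor the
assertion that $S$ is an antipode are affected by extension of scalars,
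so we also suppose that $k$ is algebraically closed.

\subsection*{A finite-dimensional Hopf subalgebra}

The second assertion of the following lemma is due to Radford
\cite{Radford} when $B$ is Hopf, and we adapt his argument. We shall use
freely the fact that the antipode of a finite-dimensional Hopf algebra
is bijective \cite{LS}.

\begin{lemma}\label{lem:H}
Every finite-dimensional subbialgebra of $B$ is a Hopf algebra. There is
such a subbialgebra $H$ with $R\in H\ox H$.
\end{lemma}

\begin{proof}
The endomorphism $x\ox y\mapsto x_1\ox x_2y$ of $B\ox B$ has left
inverse $x\ox y\mapsto x_1\ox S(x_2)y$. For a finite-dimensional
subbialgebra $K$, its restriction to $K\ox K$ is therefore injective,
and so bijective. This means that $K$ is Hopf.

Put $K=\{(1\ox f)R\mid f\in B^*\}$ and $K'=\{(f\ox1)R\mid f\in B^*\}$.
These are finite-dimensional subbialgebras, by the formulas for
$(\Delta\ox1)R$ and $(1\ox\Delta)R$, and $R\in K\ox K'$. For $b\in K$ we
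have
\[ R(1\ox b)=R\,\Delta(b_2)\,(S_K^{-1}(b_1)\ox1)
  =\Delta^{\op}(b_2)\,R\,(S_K^{-1}(b_1)\ox1), \]
which lies in $K\ox KK'$. Hence $K'K\subseteq KK'$, and we may take
$H=KK'$.
\end{proof}

Fix such an $H$. Then $R^{-1}\in H\ox H$, and $H$ is a quasitriangular
Hopf algebra. Its antipode is the restriction of $S$, and every
$H$-comodule is regular.

\begin{lemma}\label{lem:bounded}
Every simple comodule has dimension at most $(\dim H)^2$.
\end{lemma}

\begin{proof}
Let $T$ be the matrix of a simple comodule of dimension $n$. As $k$ is
algebraically closed, the $n^2$ entries of $T$ are linearly independent.
Let $N$ be the span of those in the first column. By \eqref{eq:Q1},
\[ \sum_j T_{ij}\ox T_{j1}
   =R^{-1}\Bigl(\sum_j T_{j1}\ox T_{ij}\Bigr)R\;\in\; HNH\ox B . \]
So every $T_{ij}$ lies in $HNH$, and $n^2\le n(\dim H)^2$.
\end{proof}

The next proof is a local form of Drinfeld's calculation of the square
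of the antipode \cite{Drinfeld}.

\begin{lemma}\label{lem:dual}
If $V$ is regular, then so is $V^\vee$.
\end{lemma}

\begin{proof}
Let $T$ be the matrix of $V$, so that $V^\vee$ has matrix $S(T)^t$. The
element $u=S(R^2)R^1$ of $H$ is invertible \cite{Drinfeld}. By
Lemma~\ref{lem:basic}(3), we have $S(hx)=S(x)S(h)$ and $S(xh)=S(h)S(x)$
for $h\in H$ and $x\in C_V$. Take $b=T_{ij}$ in \eqref{eq:Q1} and apply
the linear map $x\ox y\mapsto S(y)x$. The result is
\[ \sum_l S(T_{lj})\,u\,T_{il}
   =\sum_l S(R^2)\,S(T_{il})\,T_{lj}\,R^1=\delta_{ij}\,u . \]
Thus $S(T)^t$ has right inverse $uT^tu^{-1}$. Being multiplicative, it
also has a left inverse.
\end{proof}

\subsection*{Existence of pairings}

The left antipode will show that the trivial comodule occurs as a
composition factor of certain tensor products. To obtain a pairing, we
need to move it to the top of the composition series.

For this we use a theorem of Skryabin and Van Oystaeyen
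\cite[Theorem~0.3 and Lemma~4.2]{SVO}; see also \cite{CST} for a version
in finite tensor categories. We need only the following case. \emph{Let
$K$ be a finite-dimensional Hopf algebra, and $A$ a finite-dimensional
$K$-module algebra with no non-zero nilpotent $K$-stable ideal. Then $A$
is a finite product of $K$-module algebras, each of which has no
$K$-stable ideals other than zero and itself.}

\begin{proposition}\label{prop:block}
If a comodule $Z$ has the trivial comodule as a composition factor, then
it has a simple quotient which is an $H$-comodule.
\end{proposition}

\begin{proof}
The finite-dimensional subcoalgebra $C=HC_ZH$ contains $1$, and so
contains $H$. Left and right multiplication by $H$ on $C$ make $A=C^*$ a
module algebra over $K=H\ox H^{\op}$, and $Z$ is a right $A$-module. By
a stable ideal we mean a two-sided $K$-stable ideal of $A$.

Any two stable ideals $J$ and $J'$ commute. Indeed, for $f\in J$,
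$g\in J'$, and $x\in C$, equation \eqref{eq:Q1} gives
\[ (fg)(x)=(f\ox g)\bigl(R^{-1}\Delta^{\op}(x)R\bigr), \]
and this expresses $fg$ as an element of $J'J$.

The annihilator $I$ of $H$ is a maximal stable ideal. For the stable
ideals containing $I$ correspond to the subcoalgebras $D$ of $H$ which
are also ideals. A non-zero such $D$ contains some $x$ with
$\epsilon(x)=1$, and hence contains $S(x_1)x_2=1$.

Let $N$ be the largest nilpotent stable ideal. By the theorem quoted
above, applied to $A/N$, there are only finitely many maximal stable
ideals and their intersection is $N$. Let $J$ be the product of those
other than $I$, with $J=A$ if there are none. Then $I+J=A$ and
$IJ=JI\subseteq N$. So for large $t$ we have $I^t+J^t=A$ and
$I^tJ^t=J^tI^t=0$, whence
\[ A\cong A/I^t\times A/J^t . \]
Accordingly $Z=Z_1\oplus Z_2$, where $Z_1$ is annihilated by $I^t$ and
$Z_2$ by $J^t$. The trivial comodule is annihilated by $I$, so is not
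annihilated by $J^t$; therefore $Z_1\ne0$. Any simple quotient of $Z_1$
is annihilated by $I$, and so is an $H$-comodule.
\end{proof}

\begin{proposition}\label{prop:pairing}
For every simple comodule $V$ there is a simple comodule $W$ with a
non-zero pairing $W\ox V\to k$.
\end{proposition}

\begin{proof}
Let $T$ be the matrix of $V$, and choose a comodule $X$ such that $C_X$
contains the entries of $S(T)$. As $S(T)T=1$, we have
$1\in C_XC_V=C_{X\ox V}$. Thus the trivial comodule is a simple module
for the algebra $C_{X\ox V}^*$. This algebra acts faithfully on
$X\ox V$, so each of its simple modules is a composition factor of
$X\ox V$.

By Proposition~\ref{prop:block} there is a surjection $X\ox V\to Y$ onto
a simple $H$-comodule. Since $H$ has bijective antipode, $Y$ has duals
on both sides; in particular there is a non-zero pairing $Y'\ox Y\to k$
for some $Y'$. Composing, we obtain a non-zero pairing
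$(Y'\ox X)\ox V\to k$.

Among the subcomodules $X'$ of $Y'\ox X$ for which the restriction to
$X'\ox V$ is non-zero, choose a minimal one. Let $X''$ be a maximal
proper subcomodule of $X'$. The pairing vanishes on $X''\ox V$, so we
may take $W=X'/X''$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $W\ox V\to k$ be a non-zero pairing, with $V$ simple. Then:
\begin{enumerate}
\item $\dim W\ge\dim V$;
\item if $\dim W=\dim V$, then $W$ is regular;
\item if $W$ is regular, then so is $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:pairing}. Multiplying that equation on
the left by $S(M)$ gives $eT^t=S(M)e$. So if $z$ is a scalar column
vector with $ez=0$, then $e(T^tz)=0$. This says that the kernel of $e$
is a subcomodule of $V$. As $V$ is simple and $e\neq0$, the kernel is
zero, which proves (1).

If the dimensions agree then $e$ is invertible, and $eT^te^{-1}$ is a
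right inverse of $M$. Since $M$ also has a left inverse, (2) follows.

If $W$ is regular, the pairing corresponds to a non-zero comodule map
$V\to W^\vee$, which is injective since $V$ is simple. So $V$ is regular
by Lemmas~\ref{lem:dual} and~\ref{lem:basic}(2).
\end{proof}

\begin{theorem}\label{thm:quasi}
A left or right antipode on a quasitriangular bialgebra is an antipode.
\end{theorem}

\begin{proof}
By Remark~\ref{rmk:opcop} it suffices to treat a left antipode, and by
Lemma~\ref{lem:basic}(4) it suffices to show that each simple comodule
$V_0$ is regular. Repeated use of Proposition~\ref{prop:pairing} gives
simple comodules $V_1,V_2,\ldots$ with non-zero pairings
$V_{i+1}\ox V_i\to k$. Their dimensions are non-decreasing by
Lemma~\ref{lem:step}(1), and bounded by Lemma~\ref{lem:bounded}. Hence
$\dim V_{i+1}=\dim V_i$ for some $i$, and then $V_{i+1}$ is regular by
Lemma~\ref{lem:step}(2). Now Lemma~\ref{lem:step}(3) shows in turn that
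$V_i,V_{i-1},\ldots,V_0$ are regular.
\end{proof}

\begin{corollary}
A left Hopf algebra which is not Hopf admits neither a quasitriangular
nor a coquasitriangular structure. In particular this applies to the
non-Hopf examples of \cite{GNT}, and to the left quantum groups of
\cite{RRT} and \cite{LT}.
\end{corollary}

\end{document}
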